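\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\GG{\mathcal{G}}
\newcommand\NN{\mathbf{N}}
\DeclareMathOperator\Diff{Diff}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\rot{rot}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\Var{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem{claim}{Claim}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Critical regularity from the mean value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{critical regularity; Baumslag--Solitar group; H\"older continuity; infinite simple group}
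\subjclass[2020]{Primary: 57M60; Secondary: 20E32, 37C85, 37E05}

\begin{abstract}
Let $M$ be a compact interval or a circle, and let $\alpha\ge1$ be real. Kim and Koberda proved that continuum many finitely generated groups, and continuum many countable simple groups, act faithfully on $M$ in class $C^\alpha$ but in no class $C^\beta$ with $\beta>\alpha$. They proved the same for groups that act faithfully in every class below $\alpha$ but not in class $C^\alpha$. We give a short, self-contained proof of all of these statements. It uses no rigidity or linearization theorem. The obstruction to smoothing comes from the pigeonhole principle and the mean value theorem, applied to many commuting copies of the Baumslag--Solitar group $\mathrm{BS}(1,2)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $M$ is either the interval $I=[0,1]$ or the circle $S^1=\bR/\bZ$. For a real number $\alpha\ge1$ with integer part $k$, the group $\Diff_+^\alpha(M)$ consists of the orientation preserving $C^k$ diffeomorphisms $f$ of $M$ that satisfy
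\[|f^{(k)}(x)-f^{(k)}(y)|\le C|x-y|^{\alpha-k}\]
for some constant $C=C(f)$. When $\alpha=k$, this is the group of all orientation preserving $C^k$ diffeomorphisms. Following~\cite{KK}, we write $\GG^\alpha(M)$ for the set of isomorphism types of countable subgroups of $\Diff_+^\alpha(M)$. These sets can only shrink as $\alpha$ grows, and one would like to know whether they really do.

\begin{que}\label{que:main}
Is the exponent $\alpha$ determined by the finitely generated subgroups of $\Diff_+^\alpha(M)$? Is it determined by the countable simple subgroups?
\end{que}

Classical obstructions, such as Thurston's stability theorem~\cite{Thurston} and the Plante--Thurston theorem on nilpotent groups~\cite{PT}, make no distinctions above class $C^2$. Question~\ref{que:main} was answered for all $\alpha$ by Kim and Koberda~\cite{KK}. Our aim is to give an elementary proof of their answer.

\subsection{Summary of results}
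We prove the following statement in full.

\begin{mainthm}[Kim--Koberda]
Let $\alpha\ge1$ be real and let $M\in\{I,S^1\}$. There are continuum many finitely generated groups, and continuum many countable simple groups, in
\[\GG^\alpha(M)\setminus\bigcup_{\beta>\alpha}\GG^\beta(M),
\qquad\text{and also in}\qquad
\bigcap_{\beta<\alpha}\GG^\beta(M)\setminus\GG^\alpha(M).\]
\end{mainthm}

\begin{rem}
For $\beta<1$ we take $\GG^\beta(M)$ to refer to groups of bi-Lipschitz homeomorphisms, as in~\cite[Remark 1.2]{KK}. This convention matters only for the second set at $\alpha=1$.
\end{rem}

All cases come from a single family of groups. For $j\ge1$, put
\[m_j=2^{2^j},\qquad \ell_j=2^{-j}/m_j.\]

\begin{thm}\label{thm:family}
For each sequence $\NN=(N_j)_{j\ge1}$ of positive integers, there is a seven-generator group $G=G(\NN)$ of bi-Lipschitz homeomorphisms of $\bR$, supported in $(-1,2)$, such that the following hold for all $\beta\ge1$ and $M\in\{I,S^1\}$.
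\begin{enumerate}[(i)]
\item\label{p:reg} If $N_j\ell_j^{\beta-1}\to\infty$, then $G$ consists of $C^\beta$ diffeomorphisms.
\item\label{p:simple} The group $[G,G]$ is infinite and simple, and all proper quotients of $G$ are abelian.
\item\label{p:obs} If $[G,G]\in\GG^\beta(M)$, then $N_j\to\infty$ and $\inf_j N_j/m_j^{\beta-1}>0$.
\item\label{p:count} A given countable group contains a copy of $[G(\NN),G(\NN)]$ for only countably many sequences $\NN$.
\end{enumerate}
\end{thm}

The Main Theorem follows by taking $N_j$ slightly larger or slightly smaller than $m_j^{\alpha-1}$. The same groups also give the refinement of the Main Theorem to general moduli of continuity; see Theorem~\ref{thm:moduli}.

\subsection{Notes and references}

\subsubsection{Earlier proofs}
The proof in~\cite{KK}, also presented in the book~\cite{KKbook}, measures how quickly long words can carry a point across the supports of the generators. Its main step is the Slow Progress Lemma, which is proved by density estimates. It also relies on the $abt$--lemma, Kopell's lemma, a smooth realization of Thompson's group $F$, chain groups, and the work of Bonatti--Monteverde--Navas--Rivas~\cite{BMNR} on $C^1$ actions of $\mathrm{BS}(1,n)$.

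Mann and Wolff~\cite{MW} found a shorter proof for finitely generated groups and $\alpha>1$. They determine the actions of certain groups up to smooth conjugacy. For this they combine the classification and multiplier rigidity theorems of~\cite{BMNR}, a precise form of Sternberg's linearization theorem, and a method for recovering a homeomorphism from the relations it satisfies. Their approach yields differentiable rigidity, which ours does not, but their paper does not treat simple groups. Recently, Escayola and Nyberg-Brodda~\cite{EN} obtained groups of prescribed critical regularity on spheres and projective spaces. They use as an input the one-dimensional theorem, including the simplicity of the commutator subgroup.

The proof below does not classify actions, even up to semiconjugacy. Apart from calculus and elementary group theory, it needs only the basic properties of the rotation number.

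\subsubsection{Sources of the ideas}
The new step is the Crowding Lemma of Section~\ref{sec:crowd}, together with a group designed for it. The other ingredients have precedents, though we prove all of them.

Lemmas~\ref{lem:finite} and~\ref{lem:point} are weak forms of results of Cantwell--Conlon~\cite{CC02}, Guelman--Liousse~\cite{GL} and Bonatti--Monteverde--Navas--Rivas~\cite{BMNR}. The ideas of tracking a displacement under $a^{-1}$, and of controlling a centralizer through the fixed points of $a$, both appear in~\cite{BMNR}.

Prescribing the speed of a map on a sequence of disjoint pieces is an old way of preventing it from being conjugated to a smoother one. It goes back to Harrison~\cite{Harrison}; for unsmoothable actions on the interval, see Tsuboi~\cite{Tsuboi87} and Cantwell--Conlon~\cite{CC88}. From~\cite{KK} we take the gluing of slow diffeomorphisms on disjoint intervals, the use of Rolle's theorem at $k+1$ fixed points, the correction of a generator by a displaced copy of its inverse, the passage from $S^1$ to $I$ through a commuting copy of $\mathrm{BS}(1,2)$, and the counting of finitely generated subgroups. The change of coordinates in Lemma~\ref{lem:flows} is the Muller--Tsuboi trick~\cite{Tsuboi84}. The simplicity argument is that of Higman~\cite{Higman}; compare~\cite{KKL}.

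\subsection{Outline of the proof}
Consider $m$ commuting copies of the pair of maps $x\mapsto2x$ and $x\mapsto x+1$, together with elements $f$ and $g$ that serve as $N^{th}$ roots of all these copies at once. In every faithful $C^1$ action on $I$, the copies mark out $m$ disjoint invariant intervals. On each of them, $f'$ or $g'$ differs from $1$ somewhere by more than $1/(4N)$. Some of these intervals must be crowded into a segment of length $O(1/m)$, and there the derivatives of $C^\beta$ maps differ from $1$ by $O(m^{1-\beta})$. So $N$ is at least a constant multiple of $m^{\beta-1}$. Placing the copies on equal intervals shows that this bound is essentially sharp.

Sections~\ref{sec:bs} and~\ref{sec:crowd} prove the bound. Section~\ref{sec:group} builds $G(\NN)$, which contains such a configuration for each pair $(m_j,N_j)$. Section~\ref{sec:main} deduces the theorems above.

\section{Background on Baumslag--Solitar actions}\label{sec:bs}

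All group actions preserve orientation. The \emph{support} $\supp h$ is the open set of points moved by $h$, and $|J|$ is the length of an interval $J$. We will often use that an increasing homeomorphism of an interval fixes every point of a finite invariant set.

\begin{defn}
A \emph{doubling pair} in a group is a pair $(a,b)$ with $aba^{-1}=b^2$ and $b\ne1$.
\end{defn}

Note that $b=aba^{-1}b^{-1}$ is then a commutator.

\begin{lem}\label{lem:finite}
If $(a,b)$ is a doubling pair in $\Diff_+^1(M)$, then $b$ has a fixed point and $\supp b$ has finitely many components.
\end{lem}

\begin{proof}
On the circle, the relation gives $\rot b=2\rot b$. So $b$ has a fixed point in either case. Hence $\supp b=\supp b^2$, and $a$ permutes the components of this set. For a component $U$, put
\[\delta(U)=\sup_{x\in U}\frac{|b(x)-x|}{|U|}\in(0,1],\]
where distances are measured inside $U$. Let $x\in U$ and $y=a(x)$. Since $b(y)$ lies between $y$ and $b^2(y)$, we have
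\[\Big(1+\inf_{aU}b'\Big)|b(y)-y|\le|b^2(y)-y|=|ab(x)-a(x)|\le\Big(\sup_U a'\Big)|b(x)-x|.\]
As $|aU|\ge|U|\inf_U a'$, it follows that
\[\Big(1+\inf_{aU}b'\Big)\,\delta(aU)\le\frac{\sup_U a'}{\inf_U a'}\,\delta(U).\]
The functions $\log a'$ and $b'$ are uniformly continuous, and $b'$ takes the value $1$ in $aU$. Therefore $\delta(U)\ge\frac32\delta(aU)$ whenever $U$ is short enough, and so for all $U$ outside some finite set $\mathcal E$ of components.

Since $\delta$ is positive and bounded, the sequence $a^{-1}U,a^{-2}U,\ldots$ must visit $\mathcal E$ infinitely often, for every $U$. Thus each $a$--orbit of components is finite and meets $\mathcal E$. This leaves only finitely many components.
\end{proof}

\begin{lem}\label{lem:point}
Let $(a,b)$ be a doubling pair in $\Diff_+^1(I)$, let $Z$ be the centralizer of $\langle a,b\rangle$, and let $U$ be a component of $\supp b$. Then $a$ and $Z$ preserve $U$, and they have a common fixed point in $U$.
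\end{lem}

\begin{proof}
Both $a$ and $Z$ permute the finitely many components of $\supp b$, so they preserve each one. Choose a topological coordinate $U\cong\bR$ in which $b(x)=x+1$. Then $a(x+1)=a(x)+2$, so that $a(x)-x\to\pm\infty$ as $x\to\pm\infty$. The fixed points of $a$ in $U$ therefore form a nonempty compact set. The group $Z$ preserves this set, and hence fixes its least point.
\end{proof}

We also need one smooth doubling pair that has roots of all orders.

\begin{lem}\label{lem:flows}
There are $C^\infty$ flows $(a^t)$ and $(b^t)$ on $\bR$, supported in $[0,1]$, such that $b^t\ne1$ for $t\ne0$ and such that $a^tb^ra^{-t}=b^{2^tr}$ for all $t,r\in\bR$.
\end{lem}

\begin{proof}
Take a $C^\infty$ diffeomorphism $\varphi\colon(0,1)\to\bR$ equal to $-\exp(e^{1/x})$ near $0$ and to $\exp(e^{1/(1-x)})$ near $1$. Pull back the flows $y\mapsto2^ty$ and $y\mapsto y+t$ by $\varphi$. The resulting flows have vector fields $(\log2)\varphi/\varphi'$ and $1/\varphi'$. Near $0$ we have
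\[\varphi/\varphi'=-x^2e^{-1/x},\qquad 1/\varphi'=x^2e^{-1/x}\exp(-e^{1/x}).\]
These functions and all their derivatives tend to $0$ at $0$, and the situation at $1$ is symmetric. So both vector fields extend smoothly by zero to $\bR$.
\end{proof}

\section{The Crowding Lemma}\label{sec:crowd}

The following condition is algebraic, so it is preserved by injective homomorphisms.

\begin{defn}\label{defn:family}
Let $f$ and $g$ be elements of a group, and let $m,N\ge1$ be integers. An \emph{$(m,N)$--family} for $(f,g)$ is a list of doubling pairs $(a_1,b_1),\ldots,(a_m,b_m)$ in that group such that, for each $i$, the centralizer of $\langle a_i,b_i\rangle$ contains
\[a_i^{-1}f^N,\qquad b_i^{-1}g^N,\qquad\text{and}\qquad b_j\ \text{ for all } j\ne i.\]
\end{defn}

\begin{lem}[Crowding Lemma]\label{lem:crowd}
Let $k\ge1$ be an integer, let $f,g\in\Diff_+^k(I)$, and put
\[\Omega(t)=\sup\left\{|h^{(k)}(x)-h^{(k)}(y)| : h\in\{f,g\},\ |x-y|\le t\right\}.\]
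If $(f,g)$ has an $(m,N)$--family in $\Diff_+^1(I)$ with $m\ge k$, then
\[\frac1{4N}\le\Big(\frac{2k}m\Big)^{k-1}\Omega\Big(\frac{2k}m\Big).\]
\end{lem}

\begin{proof}
Let $Z_i$ be the centralizer of $\langle a_i,b_i\rangle$. Choose a component $U_i$ of $\supp b_i$. By Lemma~\ref{lem:point}, both $a_i$ and $Z_i$ fix the endpoints of $U_i$ and some point $p_i\in U_i$.

\begin{claim}\label{cl:disj}
The intervals $U_i$ are pairwise disjoint, and $f$ and $g$ fix their endpoints.
\end{claim}

For $j\ne i$, the element $b_j\in Z_i$ fixes $p_i$ and the endpoints of $U_i$, but it fixes no point of $U_j$. If $U_j$ met $U_i$, it would therefore be a proper subinterval of $U_i$. By symmetry this is impossible. The elements $f^N\in a_iZ_i$ and $g^N\in b_iZ_i$ fix the endpoints of $U_i$, and hence so do $f$ and $g$.

\begin{claim}\label{cl:far}
Each $U_i$ contains a point at which $|f'-1|$ or $|g'-1|$ exceeds $1/(4N)$.
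\end{claim}

Put $p=p_i$, $q=b_i(p)$ and $r=b_i^2(p)$. These three points are fixed by $Z_i$, so on them $f^N$ agrees with $a_i$ and $g^N$ agrees with $b_i$. Since $a_ib_i=b_i^2a_i$, this means that
\[f^N(p)=p,\quad f^N(q)=r,\qquad g^N(p)=q,\quad g^N(q)=r.\]
By the mean value theorem, there are $\xi,\eta\in U_i$ with
\begin{equation}\label{eq:three}
(f^N)'(\xi)-(g^N)'(\eta)=\frac{r-p}{q-p}-\frac{r-q}{q-p}=1.
\end{equation}
Suppose the claim fails. As $U_i$ is invariant under $f$ and $g$, the chain rule gives
\[(f^N)'(\xi)\le\Big(1+\frac1{4N}\Big)^N<\frac32,\qquad (g^N)'(\eta)\ge\Big(1-\frac1{4N}\Big)^N\ge\frac34.\]
This contradicts~\eqref{eq:three}, and the claim follows.

Now list the intervals $U_i$ from left to right, and form $\lfloor m/k\rfloor\ge m/(2k)$ disjoint blocks of $k$ consecutive intervals. The closed convex hulls of the blocks have disjoint interiors. So one of these hulls, say $K$, has length at most $2k/m$.

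Let $h$ be $f-\Id$ or $g-\Id$. By Claim~\ref{cl:disj}, the function $h$ has at least $k+1$ zeros in $K$. By Rolle's theorem, each of $h',\ldots,h^{(k)}$ has a zero in $K$. Hence
\[\sup_K|h'|\le|K|^{k-1}\sup_K|h^{(k)}|\le|K|^{k-1}\Omega(|K|).\]
Since $K$ contains some $U_i$, Claim~\ref{cl:far} completes the proof.
\end{proof}

\section{A crowded group of diffeomorphisms}\label{sec:group}

We fix a sequence $\NN=(N_j)$ of positive integers. In this section we define $G(\NN)$ and prove parts~(\ref{p:reg}) and~(\ref{p:simple}) of Theorem~\ref{thm:family}.

\subsection{The generators}
Let $X=(-1,2)$. From now on, $a=a^1$ and $b=b^1$ are the time-one maps of the flows in Lemma~\ref{lem:flows}. Choose $C^\infty$ diffeomorphisms $s,u,v$ of $\bR$ as follows.
\begin{itemize}
\item We have $s(x)>x$ on $(-1,1/3)$ and $s(x)<x$ on $(2/3,2)$, and $s$ fixes all other points.
\item The maps $u$ and $v$ are supported in a compact subinterval of $X$, and on $[0,1]$ they are given by $u(x)=x/2$ and $v(x)=(x+1)/2$.
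\end{itemize}
For each dyadic interval $J=[i2^{-n},(i+1)2^{-n}]\subseteq[0,1]$, there is a positive word $w_J$ in $u$ and $v$ that maps $[0,1]$ affinely onto $J$. If $h$ is supported in $[0,1]$, then
\[h_J:=w_Jhw_J^{-1}\]
is the affinely rescaled copy of $h$ supported in $J$.

For each $j\ge1$, cut $[2^{-j},2^{1-j}]$ into $m_j$ dyadic intervals of length $\ell_j$. We call these the intervals of \emph{level $j$}. Let $f$ and $g$ be the identity outside $(0,1]$, and let
\[f=(a^{1/N_j})_J,\qquad g=(b^{1/N_j})_J\qquad\text{on each interval $J$ of level $j$.}\]
Thus $f^{N_j}=a_J$ and $g^{N_j}=b_J$ on $J$. We define
\[G=G(\NN)=\langle s,u,v,a,b,f,g\rangle,\qquad S=[G,G].\]

\subsection{Regularity}

\begin{lem}\label{lem:reg}
The elements of $G$ are bi-Lipschitz. If $\beta\ge1$ and $N_j\ell_j^{\beta-1}\to\infty$, then they are $C^\beta$ diffeomorphisms.
\end{lem}

\begin{proof}
It suffices to check the generators $f$ and $g$, and the argument is the same for both. For $t\in[0,1]$, the derivative of $a^t$ is uniformly bounded away from $0$ and $\infty$. Affine rescaling preserves these bounds, so $f$ is bi-Lipschitz.

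Write $\beta=k+\tau$ with $k=\lfloor\beta\rfloor$. We have $f-\Id=\sum_Jd_J$, where $d_J=(a^{1/N_j})_J-\Id$ for $J$ of level $j$. Since the flow is smooth, the $C^{k+1}$--norm of $a^t-\Id$ is at most $Ct$ for $t\in[0,1]$, for some constant $C$. Hence
\begin{equation}\label{eq:dJ}
\sup|d_J^{(r)}|\le C\ell_j^{1-r}/N_j\qquad\text{for }0\le r\le k+1.
\end{equation}
The right side equals $\epsilon_j\ell_j^{\beta-r}$, where $\epsilon_j=C/(N_j\ell_j^{\beta-1})\to0$. At any given point, $d_J^{(r)}$ is nonzero for at most one $J$. So $\sum_Jd_J$ converges in the $C^k$--norm. Being bi-Lipschitz and $C^k$, the map $f$ is a $C^k$ diffeomorphism.

The cases $r=k$ and $r=k+1$ of~\eqref{eq:dJ} give, for all $x\ne y$,
\[|d_J^{(k)}(x)-d_J^{(k)}(y)|\le2\epsilon_j\ell_j^\tau\min\left(1,|x-y|/\ell_j\right)\le2\epsilon_j|x-y|^\tau.\]
At most two intervals $J$ contribute to $f^{(k)}(x)-f^{(k)}(y)$, so $f$ is $C^\beta$.
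\end{proof}

\subsection{Simplicity}
Let $G_c$ be the normal subgroup of $G$ consisting of the elements supported in a compact subinterval of $X$. It contains all the generators except $s$. So $G/G_c$ is cyclic, and $S\le G_c$.

\begin{lem}\label{lem:move}
Let $K\subseteq X$ be a compact interval.
\begin{enumerate}
\item For each nonempty open set $V\subseteq X$, some element of $G$ maps $K$ into $V$.
\item Each element of $G$ agrees on $K$ with an element of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For large $n$, the set $s^nK$ lies in $(0,1)$ and the set $s^nV$ meets $(0,1)$. Then $s^nV$ contains a dyadic interval $J$, and $s^{-n}w_Js^n$ maps $K$ into $V$.

(2) Each generator is the identity on some open subinterval of $X$. By (1), it has a conjugate that is the identity on $K$. So the pointwise stabilizer $P$ of $K$ surjects onto $G/S$, which means that $G=SP$.
\end{proof}

\begin{lem}\label{lem:simple}
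All proper quotients of $G$ are abelian, and $S$ is infinite and simple.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:move}\,(2), every $G$--conjugate of an element of $G_c$ is an $S$--conjugate of it.

Let $H$ be a nontrivial normal subgroup of $G$, and let $x,y\in G_c$ be supported in a compact interval $K\subseteq X$. A nontrivial element of $H$ moves some open subinterval of $X$ off itself. By Lemma~\ref{lem:move}\,(1), it has a conjugate $h\in H$ that moves $K$ off itself. Then $hxh^{-1}$ commutes with $y$, so $x$ and $y$ commute modulo $H$. Thus the image of $G_c$ in $G/H$ is abelian. Since $S\le G_c$, the first paragraph shows that this image is central. As $G$ is generated by $G_c$ and $s$, the group $G/H$ is abelian.

By the first paragraph again, a nontrivial normal subgroup of $S$ is normal in $G$, and so it equals $S$. Finally, $S$ is infinite because it contains $b$.
\end{proof}

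\section{Proof of the Main Theorem}\label{sec:main}

\subsection{Passing to the commutator subgroup}
The pairs $(a_J,b_J)$ of level $j$ form an $(m_j,N_j)$--family for $(f,g)$ in $G$. We need such families inside $S$.

The group $\Gamma=\langle u,v,a,b,f,g\rangle$ is supported in a compact interval $K\subseteq X$. By Lemma~\ref{lem:move}\,(1), there are $c_1,c_2\in G$ such that $K$, $c_1K$ and $c_2K$ are pairwise disjoint. We regard $\Gamma\times\Gamma\times\Gamma$ as a subgroup of $G$ by writing
\[(x,y,z)=x\cdot c_1yc_1^{-1}\cdot c_2zc_2^{-1}.\]
Let $W$ be the group generated by the six elements
\[\hat a=(a,1,a^{-1}),\qquad \hat b=(b,1,1),\qquad \hat x=(x,x^{-1},1)\ \text{ for }x\in\{u,v,f,g\}.\]
Each of them is a commutator in $G$, so $W\le S$. Let $\hat w_J$ be the word $w_J$ with $\hat u,\hat v$ in place of $u,v$, and put
\[\hat a_J=\hat w_J\hat a\hat w_J^{-1}=(a_J,1,a^{-1}),\qquad \hat b_J=\hat w_J\hat b\hat w_J^{-1}=(b_J,1,1).\]

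\begin{lem}\label{lem:W}
The pairs $(\hat a_J,\hat b_J)$, with $J$ of level $j$, form an $(m_j,N_j)$--family for $(\hat f,\hat g)$ in $W$. For each such $J$, the only integer $n$ with $\hat f^n\hat b_J\hat f^{-n}=\hat b_J^2$ is $n=N_j$.
\end{lem}

\begin{proof}
These are doubling pairs, since $(a,b)$ is one. The elements to be checked in Definition~\ref{defn:family} are
\[(a_J^{-1}f^{N_j},f^{-N_j},a),\qquad(b_J^{-1}g^{N_j},g^{-N_j},1),\qquad(b_L,1,1),\]
where $L\ne J$ has level $j$. Each first coordinate is the identity on $J$, so it commutes with $a_J$ and $b_J$. Hence all three elements commute with $\hat a_J$ and $\hat b_J$. For the last assertion, Lemma~\ref{lem:flows} gives $\hat f^n\hat b_J\hat f^{-n}=((b^t)_J,1,1)$ with $t=2^{n/N_j}$.
\end{proof}

The next lemma reduces the circle to the interval.

\begin{lem}\label{lem:circle}
In every faithful $C^1$ action of $S$ on the circle, $W$ has a global fixed point.
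\end{lem}

\begin{proof}
The group $S$ is perfect by Lemma~\ref{lem:simple}. Since $W$ is finitely generated, we have $W\le[H,H]$ for some finitely generated $H\le S$. As a subgroup of $G_c$, the group $H$ is supported in a compact subinterval of $X$. By Lemma~\ref{lem:move}\,(1), some $G$--conjugate $(a_0,b_0)$ of $(\hat a,\hat b)$ is supported outside that subinterval. This doubling pair lies in $S$ and commutes with $H$.

Now consider the action on the circle. By Lemma~\ref{lem:finite}, the boundary of $\supp b_0$ is a nonempty finite set. The group $H$ preserves this set and its cyclic order, and so acts on it through a cyclic group. Hence $[H,H]$ fixes it pointwise.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:family}}
Parts~(\ref{p:reg}) and~(\ref{p:simple}) are Lemmas~\ref{lem:reg} and~\ref{lem:simple}.

For part~(\ref{p:obs}), suppose that $S$ embeds in $\Diff_+^\beta(M)$. Then $W$ embeds in $\Diff_+^\beta(I)$; if $M$ is the circle, we cut it open at the point given by Lemma~\ref{lem:circle}. Let $k=\lfloor\beta\rfloor$ and $t_j=2k/m_j$. By Lemma~\ref{lem:W}, the Crowding Lemma applies to the images of $\hat f$ and $\hat g$. It gives
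\begin{equation}\label{eq:bound}
4N_j\,t_j^{k-1}\,\Omega(t_j)\ge1\qquad\text{for all large }j.
\end{equation}
Since $\Omega(t)\to0$ as $t\to0$, we obtain $N_j\to\infty$. Since $\Omega(t)=O(t^{\beta-k})$, we obtain $\inf_jN_j/m_j^{\beta-1}>0$.

For part~(\ref{p:count}), consider an embedding of $S$ in a countable group $H$. The words $w_J$ do not depend on $\NN$. So by the last assertion of Lemma~\ref{lem:W}, the images of $\hat u,\hat v,\hat b,\hat f$ determine $\NN$. There are only countably many quadruples in $H$. \qed

\subsection{Continua of groups}
We now choose the sequences.

\begin{proof}[Proof of the Main Theorem]
We let $G(\NN)$ act on $M$ by identifying $[-1,2]$ affinely with a subinterval of $M$. Given $\alpha\ge1$, a sign, and a sequence $(e_j)$ in $\{0,1\}$, put
\[N_j=\left\lceil m_j^{\alpha-1}\,2^{\pm\alpha j}\right\rceil+e_j.\]
Note that $2^j=\log_2m_j$ grows more slowly than every positive power of $m_j$.

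Suppose the sign is $+$. Then $N_j\ell_j^{\alpha-1}\ge2^j$, while $N_j/m_j^{\beta-1}\to0$ for every $\beta>\alpha$. By parts~(\ref{p:reg}) and~(\ref{p:obs}) of Theorem~\ref{thm:family}, both $G$ and $[G,G]$ belong to
\[\GG^\alpha(M)\setminus\bigcup_{\beta>\alpha}\GG^\beta(M).\]

Suppose the sign is $-$. The group $G$ is bi-Lipschitz, and $N_j\ell_j^{\beta-1}\to\infty$ whenever $1\le\beta<\alpha$. If $\alpha>1$ then $N_j/m_j^{\alpha-1}\to0$, and if $\alpha=1$ then $N_j\le2$. By the same two parts, both $G$ and $[G,G]$ belong to
\[\bigcap_{\beta<\alpha}\GG^\beta(M)\setminus\GG^\alpha(M).\]

The groups $G$ are finitely generated, and the groups $[G,G]$ are countable and simple. For each sign there are continuum many sequences $\NN$. By part~(\ref{p:count}), each isomorphism type of $G$, or of $[G,G]$, arises from only countably many of them. So continuum many isomorphism types of each kind occur.
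\end{proof}

\subsection{Other moduli of continuity}
In~\cite{KK}, the Main Theorem is derived from a statement about general moduli. We have not needed that statement, but it follows from the same estimates.

A \emph{concave modulus} is a concave homeomorphism of $[0,\infty)$, such as $\omega_1(t)=t$. We write $\omega\ll\mu$ if $\omega(t)|\log t|^c/\mu(t)\to0$ as $t\to0$, for every $c>0$. Let $\Diff_+^{k,\omega}(M)$ be the group of $C^k$ diffeomorphisms whose $k^{th}$ derivative has modulus of continuity $O(\omega)$; see~\cite{Mather}. Let $\Diff_+^{k,\mathrm{bv}}(M)$ consist of those whose $k^{th}$ derivative has bounded variation.

\begin{thm}[{cf.~\cite[Theorem 1.4]{KK}}]\label{thm:moduli}
Let $k\ge1$ be an integer, let $\mu\gg\omega_1$ be a concave modulus, and put $N_j=\lceil\ell_j^{1-k}/\mu(\ell_j)\rceil$. Then $G(\NN)$ embeds in $\Diff_+^{k,\mu}(M)$. Its commutator subgroup embeds neither in $\Diff_+^{k,\mathrm{bv}}(M)$, nor in $\Diff_+^{k,\omega}(M)$ for any concave modulus $\omega\ll\mu$.
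\end{thm}

\begin{proof}
The right side of~\eqref{eq:dJ} is now at most $C\ell_j^{k-r}\mu(\ell_j)$. So $\sum_Jd_J$ converges in the $C^k$--norm, and by concavity
\[|d_J^{(k)}(x)-d_J^{(k)}(y)|\le2C\mu(\ell_j)\min(1,|x-y|/\ell_j)\le2C\mu(|x-y|).\]
As in Lemma~\ref{lem:reg}, the group $G$ consists of $C^{k,\mu}$ diffeomorphisms.

An embedding of $S$ in $\Diff_+^{k,\omega}(M)$ would give~\eqref{eq:bound} with $\Omega=O(\omega)$. But $t_j=k2^{j+1}\ell_j$ and $2^j\le\log_2(1/\ell_j)$. So the concavity of $\omega$ yields the contradiction
\[N_j\,t_j^{k-1}\,\omega(t_j)=O\left(2^{jk}\,\omega(\ell_j)/\mu(\ell_j)\right)\to0.\]
In the case of bounded variation, choose the hull $K$ in the proof of the Crowding Lemma so as to minimize $|K|+\Var_Kf^{(k)}+\Var_Kg^{(k)}$. This sum is then $O(1/m)$, and the same proof gives $1/N=O(m^{-k})$. This is the estimate for $\omega=\omega_1$, which we have just excluded.
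\end{proof}

\section{Further questions}

The conditions in parts~(\ref{p:reg}) and~(\ref{p:obs}) of Theorem~\ref{thm:family} differ by a power of $\log m_j$. The reason is that all levels must share one bounded interval, whereas the Crowding Lemma considers one level at a time.

\begin{que}
For exactly which sequences $\NN$ does $G(\NN)$ belong to $\GG^\beta(M)$?
\end{que}

Our obstruction uses infinitely many relations. It does not address the question of finitely presented examples raised in~\cite[Question 7.2]{KK}.

\end{document}
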